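\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\al{\alpha}\def\ep{\varepsilon}\def\Om{\Omega}\def\om{\omega}\def\phi{\varphi}
\def\R{\mathbb R}\def\PP{\mathbb P}\def\les{\lesssim}\def\pe{\preccurlyeq}
\def\cL{\mathcal L}\def\cK{\mathcal K}\def\cG{\mathcal G}\def\sL{\mathsf L}
\def\sa{\mathsf a}\def\sB{\mathsf b}\def\sC{\mathsf c}
\def\sU{\mathsf U}\def\sW{\mathsf W}
\DeclareMathOperator{\dive}{div}\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[The no-slip alpha Euler equations]{The alpha Euler equations with no-slip boundary conditions: instability and the Gevrey 2 threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether solutions of the three-dimensional $\al$-Euler equations with no-slip boundary conditions are controlled on a time interval independent of $\al$. The answer depends on the Gevrey regularity of the data. In every smooth bounded domain, and for generic $C^\infty$ data in an open set, the conormal estimates known for Navier conditions fail on every time interval. The cause is an instability of Craik--Leibovich type in the boundary layer. For data of Gevrey class 2 we obtain a uniform time of existence, uniform conormal estimates and convergence to the Euler equations. An example in a channel shows that the index 2 is optimal.
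\end{abstract}
\maketitle

\section{Introduction}

Let $\al>0$. We consider the $\al$-Euler system
\begin{equation}\label{main}
\partial_t(u-\al\Delta u)+u\cdot\nabla(u-\al\Delta u)+\sum_j(u-\al\Delta u)_j\nabla u_j=-\nabla p,\qquad \dive u=0,
\end{equation}
in a three-dimensional domain $\Om$, with the no-slip condition
\begin{equation}\label{noslip}
u=0\quad\text{on }\partial\Om.
\end{equation}
It describes a second grade fluid without viscosity \cite{DF}, and it is also an averaged model of ideal flow \cite{MRS}. For $\al=0$, \eqref{main} is the Euler system. For fixed $\al$ the problem is locally well posed in $H^s$, $s>5/2$, with continuous dependence on the data \cite{MRS,Sh}. We write $T_\al$ for the lifespan. The question is whether the solution exists, and can be estimated, up to a time that does not depend on $\al$.

In $\R^3$ the answer is positive \cite{LT}; see \cite{PV} for Gevrey estimates on the torus. Busuioc, Iftimie, Lopes Filho and Nussenzveig Lopes \cite{BILN} gave a positive answer in bounded domains with Navier conditions. Following Masmoudi and Rousset \cite{MR}, they bound the solution in the conormal spaces $H^k_{co}$, which count only derivatives tangent to the boundary. They left the no-slip case open. In dimension two, where solutions are global, the no-slip limit $\al\to0$ was treated in \cite{LNTZ,BILN2}. The preprint \cite{Z} asserts uniform Sobolev bounds for the three-dimensional no-slip problem. Its proof uses a uniform $H^m$ bound for the Stokes resolvent which fails on fields with nonzero trace (see Lemma \ref{layer}), and the asserted estimates are incompatible with Theorem \ref{unstable} below.

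Condition \eqref{noslip} creates a layer of width $\sqrt\al$ in which the normal derivative of $u$ has size $\al^{-1/2}$. Conormal derivatives do not see such a layer, so one might expect the conormal bounds of \cite{BILN} to survive. Our first result is that they do not, even for a fixed $C^\infty$ initial velocity.

Let $\mathcal D$ be the Fr\'echet space of divergence free fields in $C^\infty(\overline\Om)$ that vanish on $\partial\Om$. Let $\PP$ be the Leray projector and $\nu$ the inner normal. The initial Euler pressure of $u_0\in\mathcal D$ is given by $\nabla p_0=(\PP-1)(u_0\cdot\nabla u_0)$. We say that $u_0\in\mathcal U$ if $p_0|_{\partial\Om}$ has a closed regular level curve along which $\nabla p_0\cdot\partial_\nu u_0<0$. Along such a curve, the pressure pushes the fluid in the direction of the wall shear.

\begin{theorem}[instability for smooth data]\label{unstable}
Let $\Om\subset\R^3$ be any smooth bounded domain. The set $\mathcal U$ is open in $\mathcal D$ and is not empty. Moreover:
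\begin{enumerate}
\item[(a)] Let $u_0\in\mathcal U$ and $j\in\mathbb N$. For all small $\al$ there is a divergence free $\psi\in C_c^\infty(\Om)$ with $\|\psi\|_{C^j}\le\al^j$ such that the solution with data $u_0+\psi$ satisfies
\[
\|u^\al(t_\al)\|_{H^4_{co}}\ge\al^{-1/7}\quad\text{at a time}\quad t_\al\le C\al^{1/6}|\log\al|^{2/3},\quad t_\al<T_\al.
\]
\item[(b)] For every $u_0$ in a dense $G_\delta$ subset of $\mathcal U$, the solutions with data $u_0$ satisfy
\[
\limsup_{\al\to0}\ \sup_{t<\min(T,T_\al)}\|u^\al(t)\|_{H^4_{co}}=\infty\qquad\text{for every }T>0.
\]
\end{enumerate}
\end{theorem}

Uniform control is restored by Gevrey regularity. A family of functions is bounded in $G^s$ if $|\partial^\beta f|\le M^{|\beta|+1}|\beta|!^s$ on $\overline\Om$ for some $M$ and all $\beta$. We set
\[
v=\PP(u-\al\Delta u),\qquad \om^\al=\curl v .
\]

\begin{theorem}[uniform time of existence]\label{gevrey}
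Let $\Om$ be a bounded domain with $G^2$ boundary, or the channel $\mathbb T^2\times(0,1)$. Let $u_0^\al\in\mathcal D$, $0<\al\le1$. Assume that $v_0^\al$ is bounded in $L^2$ and that $\om_0^\al=\om'+\sqrt\al\,\om''$, where $\om'$ is tangent to $\partial\Om$ and $\om',\om''$, which may depend on $\al$, are bounded in $G^2$. Then there is $T>0$ such that $T_\al>T$ for all $\al$, and for every $k$
\[
\sup_{0<\al\le1}\ \sup_{t\le T}\Big(\|u^\al\|_{W^{k,\infty}_{co}}+\sqrt\al\,\|\nabla u^\al\|_{W^{k,\infty}_{co}}+\|\om^\al\|_{W^{k,\infty}_{co}}\Big)<\infty .
\]
If $\overline u$ is a Lipschitz solution of the Euler equations on $[0,T]$, tangent to $\partial\Om$, then
$\|u^\al-\overline u\|_{L^\infty(0,T;L^2)}\le C(\|v_0^\al-\overline u_0\|_{L^2}+\al^{1/4})$.
\end{theorem}

The hypotheses hold for every fixed $u_0\in\mathcal D\cap G^2$, since $\curl u_0$ is then tangent to the boundary. They also hold when $v_0^\al$ is a fixed $G^2$ field with tangent vorticity. No analyticity or sign condition is needed, and the Gevrey index cannot be raised.

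\begin{theorem}[optimality]\label{sharp}
Let $\Om=\mathbb T^2\times(0,1)$ and $s>2$. There are $c>0$, times $t_\al\to0$ and functions $g^\al(x_2,x_3)$, with $\sup_\beta\|\partial^\beta g^\al\|_{L^\infty}/|\beta|!^s=O(\al^j)$ for all $j$, with the following property. For small $\al$, the solution with $v_0^\al=(1+x_3+g^\al)e_1$ exists up to time $t_\al$, and
\[
\|\partial_2u^\al(t_\al)\|_{L^\infty}\ge c\,\al^{-1/4}.
\]
\end{theorem}

These data satisfy the hypotheses of Theorem \ref{gevrey} with $G^s$ in place of $G^2$. For $g^\al=0$ the solution is a stationary shear flow.

One mechanism lies behind the three theorems. Suppose that the fluid slips along the wall with speed $a$ and has spanwise vorticity $\gamma$. The layer tilts normal vorticity into streamwise vorticity at the rate $a/\sqrt\al$. Streamwise vorticity drives rolls, and the rolls tilt $\gamma$ back into normal vorticity. If $a\gamma>0$, rolls of frequency $\al^{-1/2}$ grow at a rate of order $(a\gamma)^{1/2}\al^{-1/4}$, which scales like the square root of the frequency. This is the Craik--Leibovich mechanism for Langmuir circulation \cite{CL,Le}, with $u-v$ in the role of the Stokes drift. The formal resemblance of such averaged models to the Craik--Leibovich equations was noted by Holm \cite{Ho}. The results parallel the theory of the Prandtl equations \cite{Gr,GD,DG,LMY}, although the mechanism there is different.

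Sections 2 and 3 develop a conormal calculus based on Lie derivatives, with elliptic estimates uniform in $\al$. Theorems \ref{unstable}, \ref{gevrey} and \ref{sharp} are proved in Sections 4, 5 and 6. Section 7 says what remains open.

\section{Notation and conormal calculus}

We put $\ep=\sqrt\al\le1$ and $\Sigma=\partial\Om$. We write $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|=\|\cdot\|_2$. Constants in $\les$ and $O(\cdot)$ never depend on $\al$. Let $A$ be the Stokes operator with Dirichlet conditions, and $R=(1+\al A)^{-1}\PP$. With $q=\om^\al$ and $[X,Y]=X\cdot\nabla Y-Y\cdot\nabla X$, the equations read
\begin{equation}\label{vq}
u=Rv,\qquad \partial_tv+\PP(q\times u)=0,\qquad \partial_tq+[u,q]=0.
\end{equation}
We use the classical inequalities $\|X\|_{H^2}\les\|AX\|$ on $D(A)$, and $\|X\|_{H^1}\les\|X\|+\|\curl X\|$ for divergence free tangent fields \cite{FT}. For fixed $\al$, the quantity $\|v\|+\|q\|$ controls $u$ in $H^3\subset W^{1,\infty}$. By the usual transport estimates, a smooth solution continues as long as this quantity is bounded.

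Let $\phi$ be a smooth function, positive in $\Om$, with $\phi=0$ and $\nabla\phi\ne0$ on $\Sigma$. In Section 5 we take $\phi\in G^2$. Let $\mathcal Z$ consist of the fields
\[
Z_i=\curl(\phi e_i)=\nabla\phi\times e_i,\qquad Z_{ij}=\curl(\phi x_je_i)=x_jZ_i+\phi\,e_j\times e_i .
\]
In the channel we replace $x_j$, $j=1,2$, by $\cos x_j$ and $\sin x_j$. These fields are divergence free and tangent to $\Sigma$, and they generate all tangent fields. Put $Df=(Z\cdot\nabla f)_{Z\in\mathcal Z}$. The norms of $H^k_{co}$ and $W^{k,\infty}_{co}$ are the $L^2$ and $L^\infty$ norms of $f,Df,\dots,D^kf$. The one-dimensional Sobolev inequality in the normal variable and the embedding $H^2\subset L^\infty$ in the tangential ones give
\begin{equation}\label{emb}
\|f\|_\infty^2\les\|f\|_{H^2_{co}}\big(\|f\|_{H^2_{co}}+\|\nabla f\|_{H^2_{co}}\big).
\end{equation}

For a vector field $X$ we set
\[
N(X)=X\cdot\nabla\phi,\qquad \Theta(X)=\frac{N(X)}{\phi+\ep},\qquad M(X)=|X|+\frac{|N(X)|}{\phi}.
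\]
From $|\nabla\phi|^2X=N(X)\nabla\phi-\sum_i(\nabla\phi\times X)_iZ_i$ and the form of $Z_{ij}$ we get
\begin{equation}\label{F1}
\begin{gathered}
\phi|\nabla f|\les|Df|,\qquad |X\cdot\nabla f|\les|X||Df|+|N(X)||\nabla f|,\\
|X\cdot\nabla f|\les M(X)|Df|.
\end{gathered}
\end{equation}
If $\dive X=0$, the normal derivative of $N(X)$ is a combination of $X$ and its tangential derivatives. With Hardy's inequality, this gives for $p=2,\infty$
\begin{equation}\label{F2}
|\nabla N(X)|\les|X|+|DX|,\qquad \|M(X)\|_p\les\|X\|_p+\|DX\|_p\ \text{ if }N(X)|_\Sigma=0 .
\end{equation}
Since $N(X)$ and $\Theta(X)$ are the derivatives of $\phi$ and $\log(\phi+\ep)$ along $X$,
\begin{equation}\label{F3}
N([X,Y])=X\cdot\nabla N(Y)-Y\cdot\nabla N(X),\quad\text{and likewise for }\Theta .
\end{equation}

Let $L_ZX=[Z,X]=Z\cdot\nabla X+O(|X|)$. This operator preserves each of three properties: zero divergence, tangency to $\Sigma$, and vanishing on $\Sigma$. For a word $I$ in the alphabet $\mathcal Z$, let $L^I$ be the corresponding product. Then
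\[
L^I[X,Y]=\sum_{J\sqcup K=I}[L^JX,L^KY],
\]
the sum being over splittings of $I$ into two complementary subwords. We put
\[
|X|_{n,p}=\max_{|I|\le n}\|L^IX\|_p,\qquad |Y|^*_{n,p}=\max_{|I|\le n}\big\||L^IY|+|\Theta(L^IY)|\big\|_p .
\]

\begin{lemma}\label{bracket}
Let $X\in\mathcal D$, let $Y$ be smooth, and let $p,p',p''\in\{2,\infty\}$ with $1/p+1/p'=1/p''$. Then
\begin{align*}
\|X\cdot\nabla Y\|_{p''}&\les|X|_{1,p}|Y|_{1,p'},\\
\|Y\cdot\nabla X\|_{p''}&\les(|X|_{1,p}+\ep\|\nabla X\|_p)|Y|^*_{0,p'},\\
\|X\cdot\nabla\Theta(Y)\|_{p''}&\les|X|_{1,p}|Y|^*_{1,p'},\\
\|Y\cdot\nabla\Theta(X)\|_{p''}&\les\min(|X|_{2,p},\ep^{-1}|X|_{1,p})|Y|^*_{0,p'}.
\end{align*}
\end{lemma}
\begin{proof}
By \eqref{F1}, $|Y\cdot\nabla f|\les(|Y|+|\Theta(Y)|)(|Df|+\ep|\nabla f|)$. Together with \eqref{F1} and \eqref{F2}, this gives the first two bounds.

For $Z\in\mathcal Z$, the function $\Theta(Z)$ is a smooth multiple of $\phi/(\phi+\ep)$, so $D\Theta(Z)$ and $\ep\nabla\Theta(Z)$ are bounded. Hence \eqref{F3} gives
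\[
|D\Theta(Y)|\les\sum_Z|\Theta(L_ZY)|+|Y|+|\Theta(Y)|.
\]
This proves the third bound. With \eqref{F2} it also shows $\|D\Theta(X)\|_p\les|X|_{2,p}$. Finally, $\ep|\nabla\Theta(X)|\les|\nabla N(X)|+|\Theta(X)|$ is $O(|X|_{1,p})$ in $L^p$, and the last bound follows.
\end{proof}

\section{Elliptic estimates in conormal spaces}

Let $E(X)=\|X\|+\ep\|\nabla X\|+\ep^2\|\nabla^2X\|$. The energy estimate and $H^2$ regularity give $E(Rf)\les\|\PP f\|$. If $v\in H^1$ is divergence free and tangent, and $u=Rv$, we also have
\begin{equation}\label{stokes}
\|u-v\|+\ep\|\nabla u\|+\ep^2\|\nabla^2u\|\les\sqrt\ep\,\|v\|_{H^1}.
\end{equation}
Indeed, $b=u-v=-\al Au$, so $\al\|u\|_{H^2}\les\|b\|$. Testing this equation with $b$ and using the trace inequality, we find
\[
\mathcal E^2:=\|b\|^2+\al\|\nabla u\|^2\les\al\big(\|\nabla u\|+\|\nabla u\|^{1/2}\|u\|_{H^2}^{1/2}\big)\|v\|_{H^1}\les\sqrt\ep\,\mathcal E\,\|v\|_{H^1}.
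\]

For smooth $v$ as above and $q=\curl v$, define $E_I=E(L^Iu)$ and
\[
B_I=\|L^Iv\|_{H^1}+\ep^{-1/2}\big(\|L^Ib\|+\ep\|\nabla L^Iu\|+\ep^2\|\nabla^2L^Iu\|\big).
\]

\begin{lemma}\label{elliptic}
We have $E_\emptyset\les\|v\|$ and $B_\emptyset\les\|v\|+\|q\|$. For $I=(Z,I')$,
\begin{equation}\label{rec}
\begin{aligned}
E_I&\le C\|L^{I'}q\|+\sum_{J\sqcup K=I,\ J\ne\emptyset}\Lambda_{|J|}E_K,\\
B_I&\le C\|L^Iq\|+\sum_{J\sqcup K=I,\ J\ne\emptyset}\Lambda_{|J|}B_K .
\end{aligned}
\end{equation}
For every word $I$,
\begin{equation}\label{sup}
\|L^Iu\|_\infty+\ep\|\nabla L^Iu\|_\infty\le C\max_{|K|\le|I|+2}B_K .
\end{equation}
Here $C$ is independent of $I$ and $\al$, and $\Lambda_k$ is independent of $\al$. If $\phi\in G^2$, then $\Lambda_k\le C^kk!^2$.
\end{lemma}
\begin{proof}
We use the Lie derivative of one-forms,
\[
\cL_Z\xi=Z\cdot\nabla\xi+\sum_j\xi_j\nabla Z_j=\curl\xi\times Z+\nabla(Z\cdot\xi).
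\]
It preserves gradients, and $\curl\cL_Z\xi=L_Z\curl\xi$. If $P$ is a matrix differential operator whose principal part is arbitrary, then $\cL_ZP-PL_Z$ has order at most that of $P$, because the principal parts of $\cL_Z$ and $L_Z$ are the same scalar operator. Its coefficients are obtained from those of $P$ by a first order operator. Therefore
\[
\cL^IX=\sum_{J\sqcup K=I}G_JL^KX,\qquad \cL^I\Delta X=\sum_{J\sqcup K=I}\Delta_JL^KX,
\]
with matrices $G_J$, second order operators $\Delta_J$, $G_\emptyset=1$ and $\Delta_\emptyset=\Delta$. If $\phi\in G^2$, their coefficients are bounded in $C^1$ by $C^{|J|}|J|!^2$. This is because a first order operator with $G^2$ coefficients costs $Ck^2$ when the Gevrey radius is reduced by $O(1/k)$.

Apply $\cL^I$ to $u-\al\Delta u+\nabla p=v$. Since $L^Iu\in\mathcal D$, we obtain
\begin{align}
L^Iu&=R\Big(\cL^Iv-\sum_{J\ne\emptyset}(G_J-\al\Delta_J)L^Ku\Big)\label{c1}\\
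&=R\Big(L^Iv-\sum_{J\ne\emptyset}(G_JL^Kb-\al\Delta_JL^Ku)\Big).\label{c2}
\end{align}
As $\PP\cL^Iv=\PP(L^{I'}q\times Z)$, the bound for $E_I$ follows from \eqref{c1}. Next,
\[
\curl L^Iv=L^Iq-\sum_{J\ne\emptyset}\curl(G_JL^Kv),\qquad \|L^Iv\|\les\|L^{I'}v\|_{H^1}.
\]
This bounds $\|L^Iv\|_{H^1}$. The other terms in $B_I$ are bounded by \eqref{c2} and \eqref{stokes}. Finally, \eqref{sup} is \eqref{emb} applied to $L^Iv$, $L^Ib$ and $\ep\nabla L^Iu$.
\end{proof}

Identity \eqref{c1} holds with any smooth field $f$ in place of $v$, and for any smooth divergence free tangent field $Z$. We record three consequences. The commutator $[Z\cdot\nabla,R]$ is bounded on $L^2$ uniformly in $\al$, and
\begin{gather}
\|L_ZRv-R(\curl v\times Z)\|\les\|v\|,\label{cartan}\\
\|Rf\|_\infty+\ep\|\nabla Rf\|_\infty\les\ep^{-1/2}\|f\|_{H^2_{co}}.\label{supf}
\end{gather}
For \eqref{supf}, use $E(L^IRf)\les\|f\|_{H^2_{co}}$ for $|I|\le2$, and then \eqref{emb}.

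\begin{lemma}\label{layer}
Assume that $\phi$ is the distance to $\Sigma$ near $\Sigma$, and let $m=e^{-\phi/\ep}$. If $a$ is a fixed smooth divergence free tangent field, then $e=Ra-(1-m)a$ satisfies $\|e\|_\infty+\ep\|\nabla e\|_\infty\les\sqrt\ep$.
\end{lemma}
\begin{proof}
Let
\[
c=\curl\big(\ep(1-m)\,a\times\nabla\phi\big)=m\nabla\phi\times(a\times\nabla\phi)+\ep(1-m)\curl(a\times\nabla\phi).
\]
Then $a-c\in\mathcal D$, and $c-ma$ and $\ep\nabla(c-ma)$ are $O(\ep)$. Since $\al\Delta m=m|\nabla\phi|^2-\ep m\Delta\phi$, we have $(1-\al\Delta)(a-c)=a+f$ with $\|f\|_{H^2_{co}}\les\ep$. Thus $Ra=a-c-Rf$, and \eqref{supf} applies.
\end{proof}

\section{Instability for smooth data}

In this section $\phi$ and $m$ are as in Lemma \ref{layer}. The Euler solution with data $u_0\in\mathcal D$ has the Taylor expansion $u_0+ta_1+t^2a_2+\cdots$, where
\[
a_1=-\PP(u_0\cdot\nabla u_0),\qquad 2a_2=-\PP(u_0\cdot\nabla a_1+a_1\cdot\nabla u_0).
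\]

\begin{proposition}\label{point}
Let $u_0\in\mathcal D$. Suppose that at some point of $\Sigma$ we have $a_1\cdot\partial_\nu u_0>0$, and that $a_2$ is a multiple of $a_1$ at this point. Then the conclusion of Theorem \ref{unstable}(a) holds for $u_0$.
\end{proposition}

The condition on $a_2$ says that the slip velocity does not turn at first. It prevents the layer from shearing the rolls apart. We will reduce the equations to the following system, which we treat by logarithmic convexity in the spirit of \cite{AN}.

\begin{lemma}\label{ode}
On a real Hilbert space, let $\cK$ be self-adjoint with $0\le\cK\le C_0$, and let $\mathcal B$ be skew-adjoint with $\|[\mathcal B,\cK]\|\le\kappa$. Let $y,z$ be regular solutions on $[0,\tau_1]$ of
\[
y'+\mathcal By=z+f_1,\qquad z'+\mathcal Bz=\tau\cK y+f_2,
\]
where $\|f_i(\tau)\|\le\kappa S(\tau)$ and $S(\tau)=\sup_{[0,\tau]}(\|y\|+\|z\|)$. Assume that $y(0)\neq0$, $\|z(0)\|\le\kappa\|y(0)\|$ and $(\cK y(0),y(0))\ge c_0\|y(0)\|^2$. If $\kappa(1+\tau_1)^{10}$ is small enough, then for $1\le\tau\le\tau_1$
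\[
\|y\|\ge c\,e^{c\tau^{3/2}}\|y(0)\|,\qquad \|z\|\ge c\|y\|,\qquad S\le C\sqrt\tau\,\|y\| .
\]
The constants and the smallness threshold depend only on $c_0$ and $C_0$.
\end{lemma}
\begin{proof}
Put $\mathsf I=\|y\|^2$, $\mathsf P=(y,z)$, $\mathsf J=\int_0^\tau(\cK y,y)$ and $\theta=1+\tau_1$. Differentiating $\|z\|^2-\tau(\cK y,y)$, and then $\mathsf I$ and $\mathsf P$, we find
\[
\|z\|^2=\tau\mathsf J'-\mathsf J,\qquad \mathsf I'=2\mathsf P,\qquad \mathsf P'=\|z\|^2+\tau\mathsf J'=2\|z\|^2+\mathsf J,
\]
up to errors $O(\kappa\theta^2S^2)$. Hence $0\le\mathsf P\le2\tau\mathsf J$ up to $O(\kappa\theta^3S^2)$, and $\mathsf I$ is nondecreasing up to $O(\kappa\theta^4S^2)$. Since $\|z\|^2\le C_0\tau\mathsf I+O(\kappa\theta^2S^2)$, it follows that $S^2\les(1+\tau)\mathsf I$.

Let $\mathsf h=\mathsf P/\mathsf I$. By the Cauchy--Schwarz inequality $\|z\|^2/\mathsf I\ge\mathsf h^2$, so
\[
\mathsf h'\ge\mathsf J/\mathsf I-O(\kappa\theta^4),\qquad\text{and}\qquad \mathsf h'\ge\frac{\mathsf h}{2\tau}-O(\kappa\theta^4)\ \text{ for }\tau\ge1 .
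\]
On $[0,1]$ we have $S\les\|y(0)\|$, and $(\cK y,y)\ge c_0\|y(0)\|^2/2$ on an initial interval of fixed length. The first inequality therefore gives $\mathsf h(1)\ge c$, and the second gives $\mathsf h\ge c\sqrt\tau/2$. We conclude using $(\log\mathsf I)'=2\mathsf h+O(\kappa\theta^3)$ and $\|z\|\ge\mathsf h\|y\|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{point}]
Choose coordinates in which the given point is $0$, $\nabla\phi(0)=e_3$ and $a_1(0)=ae_1$ with $a>0$. Then $a_2(0)\cdot e_2=0$ and
\[
\gamma:=\partial_3u_0(0)\cdot e_1=\curl u_0(0)\cdot e_2>0 .
\]
We have $Z_1(0)=e_2$, while the fields of $\mathcal Y=\mathcal Z\setminus\{Z_1\}$ are multiples of $e_1$ at $0$. Put $D'f=(Y\cdot\nabla f)_{Y\in\mathcal Y}$. The identities $Z_{ij}-x_jZ_i=\phi\,e_j\times e_i$, used first for $i=2,3$ and then for $i=1$, give the first inequality below. The decomposition preceding \eqref{F1} then gives the second:
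\begin{equation}\label{loc}
\phi|\nabla f|+|x||Df|\les|D'f|,\qquad |X\cdot\nabla f|\les M(X)|D'f|+|X\cdot e_2||Df| .
\end{equation}

Let $\ell=3j+3$. For a constant $A_0$ to be fixed in Step 5, set
\[
t_*=\ep^{1/3},\qquad \tau=t/t_*,\qquad T^*=t_*(A_0|\log\ep|)^{2/3},\qquad \sigma=(T^*/\ep)^{1/2}.
\]
Thus $\sigma T^*=A_0|\log\ep|$. We work on $[0,T^*]$. We write $X\pe Y$ if, for every $\delta>0$, $X\le\ep^{-\delta}Y$ for all small $\ep$, uniformly in time.

\subsection*{Step 1: an approximate solution}
Let $v_0=\PP(u_0-\al\Delta u_0)$, and define
\[
u_n=Rv_n,\qquad q_n=\curl v_n,\qquad (n+1)v_{n+1}=-\sum_{i=0}^n\PP(q_{n-i}\times u_i).
\]
Then $(n+1)q_{n+1}=-\sum_i[u_i,q_{n-i}]$. The field $q_0$ is a smooth tangent field plus $O(\al)$. By induction, Lemmas \ref{bracket} and \ref{elliptic} bound $\|v_n\|$, $|q_n|^*_{k,\infty}$, $|u_n|_{k,\infty}$ and $\ep\|\nabla L^Iu_n\|_\infty$ uniformly in $\al$, for all $n,k,I$. By \eqref{F2} and \eqref{F3}, $N(q_n)=0$ on $\Sigma$ for $n\ge1$.

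Let $n_0=3\ell+7$ and $(U,V,Q)=\sum_{n\le n_0}t^n(u_n,v_n,q_n)$. The residual $\mathcal R=\partial_tV+\PP(Q\times U)$ satisfies
\[
\|\mathcal R\|+\|L^I\curl\mathcal R\|\les t^{n_0}\les\ep^{\ell+2}.
\]

We have $v_1=a_1+O(\al)$ and $2v_2=2a_2-\PP(q_0\times b_1)+O(\al)$, where $b_1=u_1-v_1$ and the $O(\al)$ terms are measured in $C^\infty$. By Lemma \ref{elliptic}, $b_1$ and $\ep\nabla b_1$ are $O(\sqrt\ep)$ in every $H^k_{co}$. The same is then true of $\curl(q_0\times b_1)=[b_1,q_0]$. Lemmas \ref{elliptic} and \ref{layer} now give
\begin{equation}\label{U}
U=u_0+(1-m)(ta_1+t^2a_2)+e,\qquad \|e\|_\infty+\ep\|\nabla e\|_\infty\les t\sqrt\ep+t^3 .
\end{equation}
In particular $|(U-u_0)\cdot e_2|\les t|x|+t\sqrt\ep+t^3$. By \eqref{loc},
\begin{equation}\label{transport}
|(U-u_0)\cdot\nabla f|\les t|D'f|+(t\sqrt\ep+t^3)|Df| .
\end{equation}

\subsection*{Step 2: the perturbation}
Near $0$ we use the variables $X=(x_1/\sqrt\ep,\,x_2/\ep,\,\phi/\ep)$. Fix nonzero functions $g\in C_c^\infty(\R)$ and $\Phi\in C_c^\infty(\R\times(0,\infty))$, and set
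\[
\psi=\ep^{\ell+1}\curl\big(g(X_1)\Phi(X_2,X_3)e_3\big).
\]
Then $\|\psi\|_{C^j}\les\ep^{\ell-j}$, which is at most $\al^j$ for small $\al$. Let $(u,v,q)$ be the exact solution with data $u_0+\psi$. Put $\eta=v-V$, $w=u-U=R\eta$ and $r=\curl\eta$. These satisfy
\begin{equation}\label{diff}
\partial_t\eta+\PP(r\times u+Q\times w)=-\mathcal R,\qquad \partial_tr+[u,r]+[w,Q]=-\curl\mathcal R .
\end{equation}
The trace of $N(q)$ on $\Sigma$ is constant in time, so $N(r)=0$ on $\Sigma$.

Give the letter $Z_1$ the weight $\ep$, and the letters of $\mathcal Y$ the weight $\sqrt\ep$. Let $\sL^I$ be $L^I$ multiplied by the weights of its letters, and define
\[
H_k=\|\eta\|+\max_{|I|\le k}\big(\|\sL^Ir\|+\sigma\|N(\sL^Ir)\|\big),\qquad F(t)=\sup_{[0,t]}H_0 .
\]
Consider the families of functions of $X$ that are bounded in $C^\infty$ and supported in a fixed compact subset of $\{X_3>0\}$. Their $L^2$ norms are $O(\ep^{5/4})$. This class is preserved by $\ep\nabla$. It is also preserved by $\sqrt\ep D'$, because $Y\cdot e_2$ vanishes at $0$ and $N(Y)=O(\phi)$ for $Y\in\mathcal Y$. Hence, with $h=\ep^{\ell+1/4}/t_*$,
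\begin{equation}\label{init}
\|\sL^Ir(0)\|\les t_*h,\qquad \|\eta(0)\|\les\ep t_*h,\qquad H_k(0)\pe h\quad\text{for all }I,k .
\end{equation}
In the same class, with derivatives taken in $X$,
\begin{equation}\label{init2}
mN(r(0))=\ep^{\ell-1}\big(g\,\partial_2\widetilde\Phi+O(\sqrt\ep)\big),\qquad \widetilde\Phi=-e^{-X_3}\partial_2(1-\Delta)\Phi .
\end{equation}
Since $\partial_2\widetilde\Phi\not\equiv0$, we have $F\gtrsim h$.

Let $t_1\le T^*$ be the largest time up to which $H_2\le\ep^{8/3}$. The solution exists on $[0,t_1]$ by the continuation criterion. Steps 3 and 4 take place on this interval.

\subsection*{Step 3: the perturbation stays localized}
We claim that $H_2\pe F$. We first collect some estimates. By \eqref{F3} and $\sigma\le\ep^{-1/2}$,
\begin{equation}\label{H1}
\begin{aligned}
\|D\sL^Ir\|+\sigma\|DN(\sL^Ir)\|&\les\ep^{-1}H_{|I|+1},\\
\|D'\sL^Ir\|+\sigma\|D'N(\sL^Ir)\|&\les\ep^{-1/2}H_{|I|+1}.
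\end{aligned}
\end{equation}
Each $Z\cdot\nabla$ is skew-adjoint, so $\|Z\cdot\nabla f\|^2\le\|f\|\|(Z\cdot\nabla)^2f\|$. Applying this to $\sL^Ir$ and $N(\sL^Ir)$ gives $H_i^2\les H_{i-1}H_{i+1}$. Therefore
\begin{equation}\label{H2}
H_i\les H_0^{1-i/k}H_k^{i/k},\qquad H_iH_{k+1-i}\les H_1H_k\qquad(1\le i\le k).
\end{equation}
Iterating \eqref{rec} bounds $E(L_ZL^Jw)$ by $C\|L^Jr\|$, plus terms involving only $\|\eta\|$ and $\|L^{J'}r\|$ for proper subwords $J'$ of $J$. For $J\neq\emptyset$, these terms gain a factor $\sqrt\ep$ from the weights. So for $|J|\le k$ and $\ep<\ep(k)$,
\begin{equation}\label{H3}
E(\sL^Jw)+\sum_ZE(L_Z\sL^Jw)\le CH_{|J|},\qquad C\text{ independent of }k .
\end{equation}
Agmon's inequality $\|X\|_\infty\les\ep^{-3/2}E(X)$, together with \eqref{F2} and \eqref{sup}, gives
\begin{equation}\label{H4}
\|M(\sL^Jw)\|_\infty+\|D\sL^Jw\|_\infty\les\ep^{-3/2}H_{|J|},\qquad \|\nabla w\|_\infty\les\ep^{-3}H_2\les\sigma .
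\end{equation}

Fix $k\ge2$ and $|I|\le k$, and write $r_K=\sL^Kr$. Then
\begin{multline*}
(\partial_t+u\cdot\nabla)r_I=r_I\cdot\nabla U-\sum_{J\ne\emptyset}[\sL^JU,r_K]-\sum_J[\sL^Jw,\sL^KQ]\\
+r_I\cdot\nabla w-\sum_{J\ne\emptyset}[\sL^Jw,r_K]-\sL^I\curl\mathcal R .
\end{multline*}
By \eqref{F3}, $N(r_I)$ satisfies the same equation with each term $X\cdot\nabla Y$ replaced by $X\cdot\nabla N(Y)$. We estimate each term in $L^2$, together with $\sigma$ times its counterpart.

\begin{itemize}
\item We have $|DU|+|\nabla N(U)|\les1$ and $|\nabla U|\les\sigma^2$. By \eqref{F1}, the term $r_I\cdot\nabla U$ contributes $C\sigma H_k$. In the same way, $r_K\cdot\nabla\sL^JU$ with $J\neq\emptyset$ contributes $C_k\sqrt\ep\,\sigma H_k$.
\item Consider $\sL^JU\cdot\nabla r_K$ with $J\ne\emptyset$. If the weight of $J$ is at most $\ep$, it contributes $C_kH_k$ by \eqref{H1}. Otherwise $\sL^JU=\sqrt\ep L_YU$ with $Y\in\mathcal Y$. Since $L_Yu_0=O(\phi)$ and $M(L_Y(U-u_0))\les t$, the contribution is $C_k(1+t\ep^{-1/2})H_k=o(\sigma)H_k$, by \eqref{loc} and \eqref{H1}.
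\item By Lemma \ref{bracket}, \eqref{F2} and \eqref{H3}, the terms containing $Q$ contribute $(C+C_k\sqrt\ep)\sigma H_k$.
\item By \eqref{F1}, \eqref{F2} and \eqref{H4}, the term $r_I\cdot\nabla w$ contributes $CH_k$. For $J\ne\emptyset$, use the last inequality of \eqref{F1} for both halves of $[\sL^Jw,r_K]$, recalling that $r_K$ is tangent to $\Sigma$. The contribution is
\[
C_k\ep^{-5/2}H_{|J|}H_{|K|+1}\les\ep^{-5/2}H_1H_k\les H_k .
\]
\end{itemize}

For $\eta$ we use $|\int(\curl\eta\times u_0)\cdot\eta|=|\int\eta\otimes\eta:\nabla u_0|\les\|\eta\|^2$ and $\|u-u_0\|_\infty\les t+\ep$. This gives
\begin{equation}\label{eta}
\tfrac d{dt}\|\eta\|\les\|\eta\|+(t+\ep)\|r\|+\ep^{\ell+2}.
\end{equation}
Altogether $H_k(t)\pe e^{C_1\sigma t}h\le\ep^{-C_1A_0}h$, with $C_1$ independent of $k$. Since $k$ is arbitrary and $h\les F$, \eqref{H2} proves the claim $H_2\pe F$. The same bound gives $H_2\pe h$ for $t\le2t_*$. As $\ell\ge3$, it follows that $t_1>t_*$.

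From \eqref{init} and \eqref{eta} we get $\|w\|\les\|\eta\|\pe t_*^2F$. For $Y\in\mathcal Y$, Lemma \ref{elliptic} gives $\|(Y\cdot\nabla)^2w\|\les\ep^{-1/2}H_1$. By skew-adjointness,
\begin{equation}\label{Dw}
\|D'w\|\pe(t_*^2\ep^{-1/2})^{1/2}F=\ep^{1/12}F .
\end{equation}

\subsection*{Step 4: the reduced system}
Let $\mathcal B=t_*u_0\cdot\nabla$, $\zeta=N(r)/t_*$ and $r_1=r\cdot e_1$. We write $\mathcal O(\lambda)$ for a term whose $L^2$ norm is $\pe\lambda F$.

We start with the equation for $r$. By \eqref{transport} and \eqref{H1}, $(U-u_0)\cdot\nabla r=\mathcal O(\ep^{-1/6})$. The brackets $[w,Q]$ and $[w,r]$ are $\mathcal O(1)$. Applying \eqref{F1} to $U-t(1-m)a_1$ and using \eqref{U}, we get
\[
r\cdot\nabla U=\frac t\ep\,mN(r)a_1+\mathcal O(1).
\]
We may replace $a_1$ by $ae_1$ at the cost of $\mathcal O(\ep^{-1/6})$. Indeed, $m\le\ep/\phi$, so Hardy's inequality, \eqref{F2} and \eqref{loc} give
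\[
\ep^{-1}\||x|\,mN(r)\|\les\|r\|+\|D'r\|\pe\ep^{-1/2}F .
\]
Since $t_*^3=\ep$, we have obtained
\begin{equation}\label{red1}
(\partial_\tau+\mathcal B)r=a\tau m\zeta\,e_1+\mathcal O(\ep^{1/6}).
\end{equation}

Next,
\[
(\partial_\tau+\mathcal B)\zeta=Q\cdot\nabla N(w)-w\cdot\nabla N(Q)-(u-u_0)\cdot\nabla N(r)+r\cdot\nabla N(u)-N(\curl\mathcal R).
\]
The second, third and fifth terms are $\mathcal O(\ep^{1/6})$, by the estimates above. The fourth is $O(\phi|r|)+\mathcal O(t_*)$, because $\nabla N(u_0)=O(\phi)$. For the first, note that $Q=\curl u_0+O(t+\al)$, and that the tangent field $\curl u_0-\gamma Z_1$ has no $e_2$ component at $0$. Thus \eqref{F2}, \eqref{loc} and \eqref{Dw} give
\[
Q\cdot\nabla N(w)=\gamma Z_1\cdot\nabla N(w)+\mathcal O(\ep^{1/12})=\gamma N(L_{Z_1}w)+\mathcal O(\ep^{1/12}).
\]
We now use \eqref{cartan} and the identity $r\times Z_1=r_1\nabla\phi-N(r)e_1$. They give
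\begin{equation}\label{G}
N(L_{Z_1}w)=\cG r_1+\mathcal O(t_*),\qquad\text{where}\quad \cG f=\nabla\phi\cdot R(f\nabla\phi).
\end{equation}
The operator $\cG$ is self-adjoint, nonnegative and uniformly bounded on $L^2(\Om)$. We have shown that
\begin{equation}\label{red2}
(\partial_\tau+\mathcal B)\zeta=\gamma\cG r_1+O(\phi|r|)+\mathcal O(\ep^{1/12}).
\end{equation}

Set
\[
y=m^{1/2}\zeta,\qquad z=\gamma m^{1/2}\cG r_1,\qquad \cK=a\gamma\,m^{1/2}\cG m^{1/2}.
\]
The commutators of $\mathcal B$ with $m^{1/2}$ and with $\cG$ have norm $O(t_*)$, and $m^{1/2}\phi\les\ep$. Hence
\[
(\partial_\tau+\mathcal B)y=z+\mathcal O(\ep^{1/12}),\qquad (\partial_\tau+\mathcal B)z=\tau\cK y+\mathcal O(\ep^{1/12}).
\]
Let $S$ be as in Lemma \ref{ode}. By \eqref{init} and \eqref{init2}, $\|y(0)\|$ is comparable to $h$ and $\|z(0)\|\les t_*h$. Integrating \eqref{red1} and then \eqref{red2}, and recalling that $\|\eta\|\pe t_*^2F$, we get $F\pe S+\ep^{1/12}F$. Therefore $F\pe S$.

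Finally, for every nonzero $\xi\in\mathcal D$,
\[
(\cG f,f)\ge\frac{(f,N(\xi))^2}{\|\xi\|^2+\al\|\nabla\xi\|^2}.
\]
Take $f=m\zeta(0)$ and $\xi=\ep\curl(g\widetilde\Phi e_1)$, for which $N(\xi)=-g\,\partial_2\widetilde\Phi+O(\sqrt\ep)$. By \eqref{init2} we obtain $(\cK y(0),y(0))\ge c_0\|y(0)\|^2$, with $c_0>0$ independent of $\ep$ and $A_0$.

\subsection*{Step 5: conclusion}
Lemma \ref{ode} applies with $\kappa=\ep^{1/13}$. If $t_1=T^*$, it gives $H_0(t_1)\gtrsim h\ep^{-cA_0}$. We fix $A_0$ so large that this contradicts $H_2\le\ep^{8/3}$. Then $H_2(t_1)=\ep^{8/3}$, and at time $t_1$
\[
\ep^{8/3}\pe F\pe S\pe\|z\|.
\]
By \eqref{G}, Hardy's inequality and \eqref{F2}, $\|z\|\pe\ep\|w\|_{H^2_{co}}+t_*F$. Hence $F\pe\ep\|w\|_{H^2_{co}}$. On the other hand $\|w\|_{H^1_{co}}\les F$. The interpolation inequality $\|w\|_{H^2_{co}}^3\les\|w\|_{H^1_{co}}^2\|w\|_{H^4_{co}}$ yields
\[
\ep^{-1/3}\pe\ep^{-3}F\pe\|w(t_1)\|_{H^4_{co}} .
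\]
Since $U$ is bounded in $H^4_{co}$ and $1/3>2/7$, the proposition follows with $t_\al=t_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unstable}]
Regular level curves persist under small perturbations, so $\mathcal U$ is open.

To see that $\mathcal U$ is not empty, take a nonzero divergence free field $\chi$, with $\chi_3=0$, supported in a small closed ball inside $\Om$. Its pressure $p$ is harmonic outside the ball, and $\partial_\nu p=0$ on $\Sigma$. Suppose that $p|_\Sigma$ is locally constant. By unique continuation $p$ is then constant outside the ball, and we may take this constant to be $0$. Testing the divergence free field $\chi\cdot\nabla\chi+\nabla p$ against $\nabla(x_ix_j)$ gives the identity $\int\chi_i\chi_j=-\delta_{ij}\int p$ of \cite{DS}. This is impossible, since $\chi_3=0$ and $\chi\neq0$. By Sard's theorem, $p|_\Sigma$ therefore has a closed regular level curve. Choose a smooth field $X$ with $\nu\times X=-\nabla p$ on $\Sigma$. The field $\chi'=\curl(\phi^2X/2)$ belongs to $\mathcal D$ and has $\partial_\nu\chi'=-\nabla p$. Hence $\chi+\delta\chi'\in\mathcal U$ for small $\delta>0$.

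Now let $u_0\in\mathcal U$, with level curve $\Gamma$. On $\Sigma$, the fields $u_0\cdot\nabla u_0$, $u_0\cdot\nabla a_1$ and $a_1\cdot\nabla u_0$ vanish. So $a_1=-\nabla p_0$ and $a_2=-\nabla p_1$ there, for some smooth $p_1$, and both fields are tangent to $\Sigma$. At a maximum point of $p_1|_\Gamma$, both are orthogonal to $\Gamma$. Proposition \ref{point} applies at this point and gives (a).

For (b), let $\mathcal U_n$ be the set of $u_0\in\mathcal U$ such that $\|u^\al(t)\|_{H^4_{co}}>n$ for some $\al<1/n$ and some $t<\min(1/n,T_\al)$. This set is open, by continuous dependence at fixed $\al$. It is dense in $\mathcal U$ by (a). Baire's theorem completes the proof.
\end{proof}

\section{A priori estimates in the Gevrey class 2}

We prove Theorem \ref{gevrey}. The term $q\cdot\nabla u$ is controlled by $\Theta(q)$, and the equation for $\Theta(q)$ loses one derivative. We therefore measure $\Theta(q)$ with half a derivative less than $q$. The remaining loss is absorbed by a decreasing Gevrey radius, a standard device (see for instance \cite{KV,DG}).

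Define
\begin{gather*}
\sa_n=\|v\|+|q|_{n,2},\qquad \sB_n=|q|^*_{n,2},\qquad \sC_n=|q|^*_{n,\infty},\\
\sU_n=\max_{|I|\le n}E_I,\qquad \sW_n=\max_{|I|\le n}\big(\|L^Iu\|_\infty+\ep\|\nabla L^Iu\|_\infty\big).
\end{gather*}
For a sequence $x$, put
\[
\|x\|_{(\kappa)}=\sum_n(n+1)^\kappa w_nx_n,\qquad w_n=\frac{\rho^n}{n!^2},\qquad \rho\in[\rho_0/2,\rho_0].
\]
All sums are finite. We fix an integer $n_*\ge10+\ep^{-1}$, and truncate $\sa$ and $\sB$ at $n_*$, $\sC$ at $n_*-4$, $\sU$ at $n_*+1$ and $\sW$ at $n_*-2$. No constant will depend on $n_*$. Shifting the index of a sequence by one changes $\kappa$ by two. For $n=k+l$ we have $\binom nkw_n=w_kw_l/\binom nk$, and therefore
\begin{equation}\label{weights}
\binom nkw_n\le w_kw_l,\qquad \binom nkw_n\les(l+1)w_kw_{l+1}\quad\text{if }k\ge1 .
\end{equation}

Sum \eqref{rec} with these weights. By the first inequality in \eqref{weights}, the terms containing $\Lambda_k$ carry the factor $\sum_{k\ge1}(k+1)^\kappa(C\rho)^k$. They are absorbed for all $\kappa\le12$ if $\rho_0$ is small. Using also \eqref{sup}, we obtain
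\begin{equation}\label{ellG}
\|\sU\|_{(11)}+\|\sW\|_{(5)}\les\|\sa\|_{(9)},\qquad \|\sU\|_{(12)}\les\|\sa\|_{(10)} .
\end{equation}

From \eqref{vq},
\[
(\partial_t+u\cdot\nabla)L^Iq=\sum_{J\sqcup K=I}L^Kq\cdot\nabla L^Ju-\sum_{J\sqcup K=I,\ J\ne\emptyset}L^Ju\cdot\nabla L^Kq .
\]
By \eqref{F3}, $\Theta(L^Iq)$ satisfies the same equation with $\Theta$ applied to the differentiated factors. Also $\frac d{dt}\|v\|\les\sC_0\sU_0$. Write $l=n-k$, and let $\langle i,x_j\rangle=\min(\sW_ix_j,\sU_i\sC_j)$. Lemma \ref{bracket} gives, for almost every $t$,
\begin{align*}
\sa_n'&\les\sC_0\sU_0+\sum_{k\ge1}\binom nk\langle k+1,\sa_{l+1}\rangle+\sum_{k\ge0}\binom nk\langle k+1,\sB_l\rangle,\\
\sB_n'&\les\sum_{k\ge1}\binom nk\langle k+1,\sB_{l+1}\rangle+\sum_{k\ge0}\binom nk\langle k+2,\sB_l\rangle,\\
\sC_n'&\les\sum_{k\ge1}\binom nk\sW_{k+1}\sC_{l+1}+\sum_{k\ge0}\binom nk\sW_{k+2}\sC_l .
\end{align*}
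We use the first entry of the minimum when $k\le l$, and the second when $k>l$. Only one term then leaves the truncation range, namely $\sU_{n_*+2}\sC_0$ in the second line. By the last bound of Lemma \ref{bracket}, it may be replaced by $\ep^{-1}\sU_{n_*+1}\sC_0$. Since $n_*\ge\ep^{-1}$,
\[
(n_*+1)^8w_{n_*}\ep^{-1}\sU_{n_*+1}\les\|\sU\|_{(12)} .
\]
Summing with the help of \eqref{weights}, we get
\begin{align*}
\sum(n+1)^9w_n\sa_n'&\les\|\sW\|_{(2)}\big(\|\sa\|_{(10)}+\|\sB\|_{(9)}\big)+\|\sU\|_{(11)}\|\sC\|_{(1)},\\
\sum(n+1)^8w_n\sB_n'&\les\|\sW\|_{(4)}\|\sB\|_{(9)}+\|\sU\|_{(12)}\|\sC\|_{(1)},\\
\sum(n+1)w_n\sC_n'&\les\|\sW\|_{(5)}\|\sC\|_{(2)} .
\end{align*}

Let
\[
\mathsf G=\|\sa\|_{(9)}+\|\sB\|_{(8)}+\|\sC\|_{(1)},\qquad \mathsf G^+=\|\sa\|_{(10)}+\|\sB\|_{(9)}+\|\sC\|_{(2)},
\]
and take $\rho=\rho_0e^{-\lambda t}$. By \eqref{ellG}, as long as $\lambda t\le\log2$,
\[
\mathsf G'\le-\lambda(\mathsf G^+-\mathsf G)+C_2\mathsf G\,\mathsf G^+ .
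\]
The fields $L^I\om'$ are tangent to $\Sigma$, so
\[
|\Theta(L^I\om_0^\al)|\les\|L^I\om'\|_{C^1}+\|L^I\om''\|_\infty\le C^{|I|+1}|I|!^2 .
\]
Hence, if $\rho_0$ is small, $\mathsf G(0)\le\mathsf G_0$ for some $\mathsf G_0$ independent of $\al$ and $n_*$. Choose $\lambda=2C_2\mathsf G_0$ and $T=(\log2)/\lambda$. Then $\mathsf G'\le\lambda\mathsf G$ as long as $\mathsf G\le2\mathsf G_0$. Therefore $\mathsf G\le2\mathsf G_0$ on $[0,T]\cap[0,T_\al)$, and the continuation criterion gives $T_\al>T$. Letting $n_*\to\infty$ and using \eqref{ellG}, we obtain the uniform bounds.

Finally, $\|u-v\|\les\sqrt\ep$ by \eqref{stokes}, and $q$ is bounded. So $v$ solves the Euler equations with the force $\PP(q\times(v-u))$, which is $O(\sqrt\ep)$ in $L^2$. The energy estimate for $v-\overline u$ gives the stated convergence. \qed

\section{Optimality of the Gevrey index}

We prove Theorem \ref{sharp}. For flows independent of $x_1$ the problem has the structure of a Rayleigh--Taylor instability. We use a variational bound on the growth rate as in \cite{HG}, and the bootstrap argument of \cite{GS}.

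Let $R((1+x_3)e_1)=\overline U(x_3)e_1$. We rescale by $X=(x_2,x_3)/\ep$ and $\tau=t/\sqrt\ep$, and look for solutions of the form
\[
v_1=1+x_3+\ep G(\tau,X),\qquad (u_2,u_3)=\sqrt\ep\,(-\partial_3\Psi,\partial_2\Psi)(\tau,X).
\]
Here $G$ is even and $\Psi$ is odd in $X_2$, and both have period $P=2\pi/(\ep\lfloor1/\ep\rfloor)\in[2\pi,4\pi]$ in $X_2$. By uniqueness, the flow preserves this class. From now on, derivatives and norms refer to $X\in(\R/P\mathbb Z)\times(0,1/\ep)$. On the walls $\Psi=\partial_3\Psi=0$.

Put $\mathcal S=\Delta^2-\Delta$, let $B=(1-\Delta)^{-1}$ with Dirichlet conditions, and let $\{f,g\}=\partial_2f\partial_3g-\partial_3f\partial_2g$. Then $u_1=\overline U+\ep BG$ and $q=(-\ep^{-1/2}\mathcal S\Psi,\,1+\partial_3G,\,-\partial_2G)$. The first components of the evolution equations in \eqref{vq} become
\begin{equation}\label{RT}
\begin{aligned}
\partial_\tau G+\{\Psi,G\}&=-\partial_2\Psi,\\
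\partial_\tau\mathcal S\Psi+\{\Psi,\mathcal S\Psi\}&=\partial_2KG-\ep\{BG,G\}.
\end{aligned}
\end{equation}
Here $K=\mu-\ep B$ is symmetric, and
\[
\mu=\ep\overline U'=\ep+e^{-X_3}-2e^{X_3-1/\ep}+O(e^{-1/\ep})
\]
is bounded together with all its derivatives. Since $\Psi$ is odd, $\|\Psi\|_{\mathcal S}^2=(\mathcal S\Psi,\Psi)$ is uniformly equivalent to $\|\Psi\|_{H^2}^2$, and $\|\Psi\|_{H^{k+4}}\les\|\mathcal S\Psi\|_{H^k}$.

\subsection*{The linearized problem}
Define
\[
\lambda^2=\max_\Psi\frac{(K\partial_2\Psi,\partial_2\Psi)}{\|\Psi\|_{\mathcal S}^2}.
\]
A test function supported in $1<X_3<2$ shows that $c\le\lambda\le C$. The maximum is attained at a single mode $\Psi_*=f(X_3)\sin\kappa X_2$, normalized by $\|\Psi_*\|_{\mathcal S}=1$. We have $1/2\le\kappa\le C$, because the quotient is $O(\kappa^{-2})$. The equation $\lambda^2\mathcal S\Psi_*=\kappa^2K\Psi_*$ and the Cauchy--Schwarz inequality give $\|\mathcal S\Psi_*\|_1\les1$.

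Let $\mathsf N=\|G\|+\|\Psi\|_{\mathcal S}$. For a solution of the linearization of \eqref{RT}, set $\zeta=\int_0^\tau\Psi$. Then $G=G(0)-\partial_2\zeta$, and the energy identity reads
\begin{align*}
\|\zeta'\|_{\mathcal S}^2&=\|\Psi(0)\|_{\mathcal S}^2+(K\partial_2\zeta,\partial_2\zeta)-2(KG(0),\partial_2\zeta)\\
&\le\big(\lambda\|\zeta\|_{\mathcal S}+C\mathsf N(0)\big)^2 .
\end{align*}
Thus $\mathsf N(\tau)\les e^{\lambda\tau}\mathsf N(0)$ for the linearized problem.

There are $n_1$ and $c>0$ such that, for each small $\ep$, some integer $n\in[1,n_1]$ satisfies
\[
\Big|\int e^{-(n+1)X_3}f\,dX_3\Big|\ge c .
\]
Otherwise, since $f$ is bounded in $H^2$, a subsequence would converge locally uniformly to a function $f_\infty\in H^2(0,\infty)$ for which all these integrals vanish. By the Weierstrass theorem, $f_\infty=0$. This contradicts $c\le\lambda^2\les\int e^{-X_3}f^2+\ep$.

With this $n$, take the data
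\[
\Psi(0)=0,\qquad G(0)=\delta e^{-nX_3}\cos\kappa X_2 .
\]
For the linearized solution, $\pi(\tau)=(\Psi,\mathcal S\Psi_*)$ satisfies $\pi''=\lambda^2\pi$, $\pi(0)=0$ and $|\pi'(0)|=|(G(0),K\partial_2\Psi_*)|\gtrsim\delta$. So $|\pi(\tau)|\gtrsim\delta e^{\lambda\tau}$ for $\tau\ge1$.

\subsection*{The nonlinear problem}
Let $\mathsf H=\|G\|_{H^4}+\|\mathcal S\Psi\|_{H^2}$. Energy estimates for \eqref{RT}, followed by interpolation, give
\[
\mathsf H'\le C\big(\|\Psi\|_{H^5}+\|G\|_{H^3}+\mathsf H^2\big)\le\tfrac\lambda2\mathsf H+C\mathsf N+C\mathsf H^2 .
\]
By Duhamel's formula, the solution differs from the linearized one by at most $C\int_0^\tau e^{\lambda(\tau-\tau')}\mathsf H^2\,d\tau'$ in the norm $\mathsf N$. A continuity argument now gives constants $C_*$ and $\theta_0$, independent of $\ep$ and $\delta$, such that the solution exists and satisfies $\mathsf H\le C_*\delta e^{\lambda\tau}$ as long as $\delta e^{\lambda\tau}\le\theta_0$.

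Fix a small $\theta\le\theta_0$. At the time when $\delta e^{\lambda\tau}=\theta$,
\[
\|\Psi\|_\infty\gtrsim|(\Psi,\mathcal S\Psi_*)|\ge c\theta-C\theta^2\ge c\theta/2 .
\]
Since $\Psi$ is odd and $P$-periodic in $X_2$, we have $\|\partial_2^2\Psi\|_\infty\gtrsim\|\Psi\|_\infty$. In the original variables this says $\|\partial_{x_2}u_3\|_\infty\gtrsim\ep^{-1/2}=\al^{-1/4}$.

It remains to choose $\delta=\exp(-\ep^{-1/s'})$ with $2<s'<s$. The time just found satisfies $t_\al\les\ep^{1/2-1/s'}\to0$. The function $g^\al=\ep G(0)$ satisfies $|\partial_x^\beta g^\al|\le\delta(C/\ep)^{|\beta|}$. Hence
\[
\sup_\beta\frac{\|\partial_x^\beta g^\al\|_\infty}{|\beta|!^s}\le\delta\exp(C\ep^{-1/s}),
\]
which is $O(\al^j)$ for every $j$. \qed

\section{Final remarks}

Theorems \ref{unstable} and \ref{sharp} show that the uniform estimates are false. They do not show that the solutions blow up. Whether $T_\al$ can tend to $0$ for a fixed $C^\infty$ initial velocity is not decided here. By Theorem \ref{unstable}, any proof of a uniform lifespan for such data would have to allow unbounded growth of the tangential derivatives of the velocity. The optimality of the index 2 is proved in the channel only; in a general domain we have shown failure in $C^\infty$.

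Theorem \ref{gevrey} assumes that the normal component of $\om_0^\al$ is $O(\sqrt\al)$ on the boundary. This is natural, because on the boundary
\[
\partial_t\om^\al=(\om^\al\cdot\nu)\,\partial_\nu u,
\]
where $\om^\al\cdot\nu$ is constant in time and $\partial_\nu u$ has size $\al^{-1/2}$ wherever the fluid slips. For data whose vortex lines cross the wall, one expects a layer that is nonlinear at leading order. We have not studied this case.

\begin{thebibliography}{99}
\bibitem{AN} S. Agmon and L. Nirenberg, Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space, Comm. Pure Appl. Math. 20 (1967).
\bibitem{BILN} A. V. Busuioc, D. Iftimie, M. C. Lopes Filho and H. J. Nussenzveig Lopes, Uniform time of existence for the alpha Euler equations, arXiv:1509.01625.
\bibitem{BILN2} A. V. Busuioc, D. Iftimie, M. C. Lopes Filho and H. J. Nussenzveig Lopes, The limit $\al\to0$ of the $\al$-Euler equations in the half plane with no-slip boundary conditions and vortex sheet initial data, arXiv:2002.09879.
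\bibitem{CL} A. D. D. Craik and S. Leibovich, A rational model for Langmuir circulations, J. Fluid Mech. 73 (1976).
\bibitem{DG} H. Dietert and D. G\'erard-Varet, Well-posedness of the Prandtl equations without any structural assumption, Ann. PDE 5 (2019).
\bibitem{DS} S. Yu. Dobrokhotov and A. I. Shafarevich, Some integral identities and remarks on the decay at infinity of the solutions to the Navier--Stokes equations in the entire space, Russian J. Math. Phys. 2 (1994).
\bibitem{DF} J. E. Dunn and R. L. Fosdick, Thermodynamics, stability, and boundedness of fluids of complexity 2 and fluids of second grade, Arch. Rational Mech. Anal. 56 (1974).
\bibitem{FT} C. Foias and R. Temam, Remarques sur les \'equations de Navier--Stokes stationnaires et les ph\'enom\`enes successifs de bifurcation, Ann. Scuola Norm. Sup. Pisa 5 (1978).
\bibitem{GD} D. G\'erard-Varet and E. Dormy, On the ill-posedness of the Prandtl equation, J. Amer. Math. Soc. 23 (2010).
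\bibitem{Gr} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, Comm. Pure Appl. Math. 53 (2000).
\bibitem{GS} Y. Guo and W. A. Strauss, Instability of periodic BGK equilibria, Comm. Pure Appl. Math. 48 (1995).
\bibitem{Ho} D. D. Holm, Fluctuation effects on 3D Lagrangian mean and Eulerian mean fluid motion, Physica D 133 (1999).
\bibitem{HG} H. J. Hwang and Y. Guo, On the dynamical Rayleigh--Taylor instability, Arch. Rational Mech. Anal. 167 (2003).
\bibitem{KV} I. Kukavica and V. Vicol, The domain of analyticity of solutions to the three-dimensional Euler equations in a half space, Discrete Contin. Dyn. Syst. 29 (2011).
\bibitem{Le} S. Leibovich, The form and dynamics of Langmuir circulations, Annu. Rev. Fluid Mech. 15 (1983).
\bibitem{LMY} W.-X. Li, N. Masmoudi and T. Yang, Well-posedness in Gevrey function space for 3D Prandtl equations without structural assumption, arXiv:2001.10222.
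\bibitem{LT} J. S. Linshiz and E. S. Titi, On the convergence rate of the Euler-$\al$, an inviscid second-grade complex fluid, model to the Euler equations, J. Stat. Phys. 138 (2010).
\bibitem{LNTZ} M. C. Lopes Filho, H. J. Nussenzveig Lopes, E. S. Titi and A. Zang, Convergence of the 2D Euler-$\al$ to Euler equations in the Dirichlet case: indifference to boundary layers, arXiv:1403.5682.
\bibitem{MRS} J. E. Marsden, T. S. Ratiu and S. Shkoller, The geometry and analysis of the averaged Euler equations and a new diffeomorphism group, Geom. Funct. Anal. 10 (2000).
\bibitem{MR} N. Masmoudi and F. Rousset, Uniform regularity for the Navier--Stokes equation with Navier boundary condition, Arch. Rational Mech. Anal. 203 (2012).
\bibitem{PV} M. Paicu and V. Vicol, Analyticity and Gevrey-class regularity for the second-grade fluid equations, arXiv:0912.1327.
\bibitem{Sh} S. Shkoller, Analysis on groups of diffeomorphisms of manifolds with boundary and the averaged motion of a fluid, J. Differential Geom. 55 (2000).
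\bibitem{Z} A. Zang, The uniform time of existence of the smooth solution for 3D Euler-$\al$ equations with Dirichlet boundary conditions, arXiv:1604.04083.
\end{thebibliography}
\end{document}
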